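\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\title[Large Systoles by Switching Edges]{Surfaces of Large Systole\\ by Switching Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{clm}{Claim}

\theoremstyle{definition}
\newtheorem{dff}{Definition}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\begin{abstract}
Petri and Walker proved that a large enough collection of oriented circuits of large trace extends to a cubic ribbon graph whose hyperbolic surface has no short closed geodesics. This yields surfaces of genus $g$ and systole at least $\log g-\log\log g-C$.

We give a short and elementary proof, with the same bound on the number of vertices. We start from an arbitrary extension and remove its short circuits by switching pairs of edges. A union bound shows that a suitable switch always exists, and no analytic number theory is needed.
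\end{abstract}

\maketitle

\section{Introduction}

Regular graphs of large girth and hyperbolic surfaces of large systole can be built in two ways, by arithmetic or by combinatorics. For graphs, the combinatorial method goes back to Erd\H{o}s and Sachs \cite{ES}, who obtained girth logarithmic in the number of vertices.

For surfaces, the \emph{systole} is the length of a shortest closed geodesic. Buser and Sarnak \cite{BS} used congruence covers to reach systole $(\frac43-o(1))\log g$ along a sequence of genera $g$. Petri and Walker \cite{PW} adapted the method of Erd\H{o}s and Sachs to gluings of ideal triangles. Their constant is $1$ rather than $\frac43$, but they may prescribe two of the three gluings of every triangle, and with them the lengths of many geodesics. Later, Liu and Petri \cite{LP} reached the constant $\frac29$ in every large genus by a random greedy process, and Cai \cite{Cai} raised this to $1$ by applying the Lov\'asz Local Lemma to pants decompositions. Neither result contains the completion theorem of \cite{PW}.

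The purpose of this article is to give a simpler proof of that theorem and of its corollary on systoles (Theorem \ref{thm_main} and Corollary \ref{cor_main}, numbered as in the December 2015 version of \cite{PW}). Concretely, we obtain cusped surfaces with
\[
\sys \geq \log g-\log\log g
\]
whose compactifications have systole at least $\log g-2\log\log g-C$.

The original proof adds edges one at a time. When no edge can be added, it finds an exchange by inclusion--exclusion and examines the orders in which a cycle can meet the exchanged edges. The size of the graph is estimated through divisor sums in arithmetic progressions, by a theorem of Selberg and Hooley that rests on the Weil bound, and the genus through an inequality of Beineke and Harary. Here all edges are present from the start and there is only one kind of move. It is found by a union bound and checked by following one word in the old graph. The size estimate needs only a linear congruence and the harmonic series, and the genus comes from Euler's formula. We use no lemma of \cite{PW}.

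Several ingredients are borrowed. The switch is the classical move from the theory of large girth, and it is also the exchange used in \cite{PW}. Applying it to a graph with as few shortest cycles as possible is a variant of the Erd\H{o}s--Sachs method found, for ordinary girth, in Alon, Ganguly and Srivastava \cite[Lemma 2.1]{AGS}. Lemma \ref{lem_words} is essentially \cite[Lemma 3.1]{PW}, with a shorter proof. Asymptotics for the quantity in Proposition \ref{prp_count} are due to Kallies, \"Ozl\"uk, Peter and Snyder \cite{KOPS} and to Boca \cite{Boc}, who starts from the same congruence. Lemma \ref{lem_closed} is an explicit instance of a method of Brooks \cite{Bro} (see also Mangoubi \cite{Man}).

\section{Preliminaries}

This section recalls the standard dictionary between ribbon graphs and surfaces, for which we refer to Brooks and Makover \cite{BM}, and treats compactification.

\subsection{Ribbon graphs and their surfaces}

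A \emph{cubic ribbon graph} $\Gamma$ is a finite $3$-regular graph with a cyclic order on the half-edges at each vertex. Loops and multiple edges are allowed. Take one ideal triangle for each vertex and glue along the edges, with shear $0$ and respecting orientations. The result is a cusped hyperbolic surface $S(\Gamma)$ that retracts onto $\Gamma$.

Suppose that $\Gamma$ is connected, with $n$ vertices, and that every cusp has at least $k$ triangles around it, counted by corners. Then there are $p\leq 3n/k$ cusps, and Euler's formula gives the genus as
\begin{equation}\label{eq_genus}
g=1+\frac n4-\frac p2=\frac n4+O\Big(1+\frac nk\Big).
\end{equation}
In an ideal triangle, the horocyclic arcs of length $\frac12$ cut off three disjoint closed corners. So the cusps also have pairwise disjoint closed neighborhoods bounded by horocycles of length $k/2$.

\subsection{Lengths of curves}

A \emph{cycle} in $\Gamma$ is a closed path that never backtracks, not even at its starting point. A \emph{circuit} is a cycle with no repeated vertex. Recording its left and right turns, we see that a cycle \emph{carries} a word $w$ in the letters
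\[
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Changing the starting point permutes $w$ cyclically, and changing the direction transposes the product. Hence the trace $\tr w$ and the number of letters $\len w$ depend only on the cycle.

Call a word \emph{mixed} if it contains both letters, and \emph{pure} otherwise. The peripheral cycles are those with pure words, and a cusp with $m$ triangles is encircled by a cycle carrying $L^m$. The cycles with mixed words $w$ correspond bijectively to the closed geodesics of $S(\Gamma)$, the length of the geodesic being
\begin{equation}\label{eq_length}
2\cosh^{-1}\left(\tfrac12\tr w\right).
\end{equation}

If $S$ is a cusped surface of genus at least $2$, let $\overline S$ be its conformal compactification with its hyperbolic metric. The next lemma is needed only for the closed surfaces in Corollary \ref{cor_main}. A reader content with the asymptotic statement of \cite{PW} may skip it and quote \cite[Lemma 3.1]{Bro}, as is done there.

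We use Ahlfors' form of the Schwarz lemma \cite{Ahl}: a continuous conformal metric $\sigma$ on a hyperbolic Riemann surface is at most the hyperbolic metric, provided that near each point there is a smooth conformal metric of curvature $\leq-1$ that is at most $\sigma$ and equals $\sigma$ at that point.

\begin{lem}\label{lem_closed}
Let $S$ be a hyperbolic surface of finite area and genus at least $2$. Suppose that its cusps have pairwise disjoint closed neighborhoods bounded by horocycles of length $2\pi/\lambda$, where $0<\lambda<1$. Then for every $Y>1$,
\[
\sys(\overline S)\geq\frac{\sqrt{1-\lambda^2}}{\cosh(\lambda Y)}\,\min\{\sys(S),\,2\log Y\}.
\]
\end{lem}

\begin{proof}
Write each neighborhood as $\{y=\operatorname{Im}z\geq1\}$ modulo $z\mapsto z+2\pi/\lambda$, so that the metric of $S$ there is $\rho=|dz|/y$. Put $\kappa=\sqrt{1-\lambda^2}$ and
\[
f(y)=\cosh(\lambda(y-1))+\lambda^{-1}\sinh(\lambda(y-1)).
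\]
Let $\sigma=\kappa|dz|/f(y)$ in the neighborhoods and $\sigma=\kappa\rho$ elsewhere. The first expression has curvature $-(f'^2-ff'')/\kappa^2=-1$, and the second has curvature $-\kappa^{-2}$. In the coordinate $q=e^{i\lambda z}$ the first has the form $|dq|/(A-B|q|^2)$ with $A>0$, so it extends smoothly over the puncture. Near $y=1$ it is at most $\sigma$, because $f$ is convex there with $f(1)=f'(1)=1$. By Ahlfors' lemma, the hyperbolic metric of $\overline S$ is at least $\sigma$. Since $f(y)\leq y\cosh(\lambda y)$ for $y\geq1$, it is at least $\kappa\rho/\cosh(\lambda Y)$ outside the disks $\{y>Y\}$.

If a non-contractible closed curve in $\overline S$ avoids these disks, then it is essential and non-peripheral in $S$, so its $\rho$-length is at least $\sys(S)$. If it meets one, it cannot stay in the larger disk $\{y>1\}$. It then crosses the annulus $\{1\leq y\leq Y\}$ twice, which takes $\rho$-length at least $2\log Y$.
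\end{proof}

\section{Short words}

Here we reduce the problem to circuits and count the words that have to be avoided. Throughout, $k\geq3$ is an integer and $\phi=(1+\sqrt5)/2$.

\subsection{Deleting letters}

\begin{lem}\label{lem_words}
Deleting a letter from a word $w$ does not increase the trace, and strictly decreases it if $w$ is mixed. Moreover, $\tr w\geq\len w+1$ for mixed $w$, and $\tr w\leq\phi^{\len w}+1$ for all $w$.
\end{lem}

\begin{proof}
Permuting cyclically, we may assume that the last letter is deleted, leaving $u=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. We have $\tr(uL)=\tr u+c$ and $\tr(uR)=\tr u+b$. Here $b,c\geq0$, with $c>0$ if $R$ occurs in $u$ and $b>0$ if $L$ does. This gives the first assertion. The lower bound follows by deleting letters until $LR$ or $RL$, of trace $3$, remains. Finally, $L$ and $R$ have operator norm $\phi$, so the eigenvalues of $w$ are $\mu$ and $1/\mu$ with $1\leq\mu\leq\phi^{\len w}$.
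\end{proof}

\begin{dff}
A word $w$ is \emph{short} if $\tr w<k$ and $\len w<k$. A cycle is \emph{short} if it carries a short word.
\end{dff}

By Lemma \ref{lem_words}, a short word stays short when letters are deleted, and every mixed word of trace less than $k$ is short. Thus the short cycles are exactly the non-peripheral cycles of trace less than $k$ and the peripheral cycles with fewer than $k$ edges.

\begin{lem}\label{lem_circuit}
A cubic ribbon graph that contains a short cycle contains a short circuit.
\end{lem}

\begin{proof}
Let the cycle have vertices $z_1,\dots,z_m$ and word $w=w_1\cdots w_m$, where $w_i$ is the turn at $z_i$. If $w$ is mixed, choose the starting point so that $w_1\neq w_m$. If the cycle is not a circuit, take $i<j$ with $z_i=z_j$ and $j-i$ minimal. The segment from $z_i$ to $z_j$ is a circuit. It carries $vX$, where $v=w_{i+1}\cdots w_{j-1}$ and $X$ is a single letter.

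If $w$ is mixed, then $X$ equals $w_1$ or $w_m$, so $Xv$ or $vX$ arises from $w$ by deleting letters. If $w$ is pure, then $\len(vX)<m$ and $\tr(vX)\leq\len v+2\leq m<k$. In both cases the circuit is short.
\end{proof}

\subsection{Counting words}

Let $N(m)$ be the number of words with trace in $[3,m]$.

\begin{prp}\label{prp_count}
For all $m\geq1$ we have $N(m)\leq m^2(2+\log m)$.
\end{prp}

\begin{proof}
A word is determined by its matrix: it is empty, starts with $L$, or starts with $R$ according as the sum of the top row is equal to, greater than, or less than the sum of the bottom row. So it suffices to count non-negative integers $a,b,c,d$ with $ad-bc=1$ and $3\leq a+d\leq m$. These satisfy $1\leq bc<m^2/4$. At the cost of a factor $2$ we may assume $b\leq c$, and then $1\leq b<m/2$. Given $a$ and $b$, the congruence $ad\equiv1\pmod b$ leaves at most $(m-a)/b+1$ values of $d$, and each determines $c$. Summing over $a$ and $b$,
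\[
N(m)\leq2\sum_{1\leq b<m/2}\Big(\frac{m^2}{2b}+m\Big)\leq m^2(2+\log m).\qedhere
\]
\end{proof}

\section{Construction of the surfaces}

An \emph{oriented circuit} is a circuit in which every vertex has a third, free half-edge and a cyclic order on its three half-edges. It therefore carries a word and has a trace. A \emph{completion} of a disjoint union $H$ of oriented circuits is a cubic ribbon graph obtained by joining the free half-edges in pairs. We call the added edges \emph{chords}.

\begin{thm}[Petri--Walker]\label{thm_main}
Let $H$ be a disjoint union of oriented circuits, each of trace at least $k$. Suppose that the number $n$ of its vertices is even and
\[
n\geq 2N(k-2)+4k-4.
\]
Then $H$ has a completion in which every non-peripheral cycle has trace at least $k$, every cusp has at least $k$ triangles around it, and the girth is at least $\log_\phi(k-1)$.
\end{thm}

\begin{proof}
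It suffices to find a completion without short circuits. By Lemma \ref{lem_circuit} it has no short cycles, which gives the first two properties. A circuit of length $h$ then has $h\geq k$ or $\phi^h+1\geq k$, which gives the third.

Let $P$ be the set of proper prefixes of short words, including the empty word. The words in $P$ have at most $k-2$ letters, and by Lemma \ref{lem_words} the mixed ones have trace in $[3,k-2]$. Hence
\begin{equation}\label{eq_P}
|P|\leq N(k-2)+2(k-2)+1<n/2.
\end{equation}
In a completion $\Gamma$, write $x'$ for the other end of the chord at $x$. For a word $w$, let $x\cdot w$ be the vertex reached as follows: enter $x$ along its chord and then, for each letter of $w$, make that turn and cross one edge. Put $xP=\{x\cdot w:w\in P\}$.

\begin{clm}
Let $xx'$ and $yy'$ be distinct chords of $\Gamma$ with
\begin{equation}\label{eq_far}
y\notin xP\quad\text{and}\quad y'\notin x'P.
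\end{equation}
Let $\Gamma^*$ be obtained by switching them for the chords $xy$ and $x'y'$. Then every short circuit of $\Gamma^*$ through a new chord is strictly longer than some short circuit of $\Gamma$.
\end{clm}

By the symmetry of \eqref{eq_far}, we may assume that the circuit uses $xy$. Let its vertices be $x=z_1,\dots,z_m=y$, with turns $w_1,\dots,w_m$, and follow these turns from $x$ in the old graph $\Gamma$. If the circuit avoided $x'y'$, we would get $y=x\cdot(w_1\cdots w_{m-1})\in xP$. So $x'y'$ is one of its edges, say $z_jz_{j+1}$. The prefix $u=w_1\cdots w_j$ lies in $P$. In $\Gamma$ it leads through $z_1,\dots,z_j$ and then along the old chord at $z_j$, so $z_j'=x\cdot u\in xP$. This rules out $z_j=y'$. Therefore $z_j=x'$, and the chord $x'x$ closes $z_1,\dots,z_j$ into a circuit of $\Gamma$. That circuit carries the short word $u$ and has length $j<m$, which proves the Claim.

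Now let $s_j$ denote the number of short circuits of length $j$, and choose a completion $\Gamma$ for which $(s_1,\dots,s_{k-1})$ is lexicographically least. Suppose that $\Gamma$ has a short circuit, and let $\gamma$ be one of least length $\ell$. The circuits of $H$ are not short, so $\gamma$ contains a chord $xx'$. Each condition in \eqref{eq_far} excludes at most $|P|$ vertices $y$, so by \eqref{eq_P} some $y$ satisfies both. The set $xP$ contains $x$ and, as we see by following $\gamma$, also $x'$. So the chord $yy'$ is distinct from $xx'$.

Switching these two chords destroys $\gamma$. By the Claim, any short circuit that it creates is longer than $\ell$. Thus $s_\ell$ decreases while $s_1,\dots,s_{\ell-1}$ remain zero, contradicting the choice of $\Gamma$.
\end{proof}

\textit{Remark.} The completion can be chosen connected. Each circuit of $H$ has at least two vertices, so collapsing these circuits leaves a graph of minimum degree at least $2$. Hence every component of $\Gamma$ has a non-separating chord $xx'$. Any $y$ in another component satisfies \eqref{eq_far}. The switch merges the two components and, by the Claim, creates no short circuit.

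\begin{cor}\label{cor_main}
For all large $k$ the construction gives a connected cusped surface $S_k$ and a closed surface $\overline S_k$, of genus $g_k\sim\frac12k^2\log k$, such that
\[
\sys(S_k)\geq\log g_k-\log\log g_k
\quad\text{and}\quad
\sys(\overline S_k)\geq\log g_k-2\log\log g_k-C,
\]
where $C$ is an absolute constant. In particular,
\[
\liminf_{k\to\infty}\frac{\sys(S_k)}{\log g_k}\geq1
\quad\text{and}\quad
\liminf_{k\to\infty}\frac{\sys(\overline S_k)}{\log g_k}\geq1,
\]
and $c_1k^2\log\log k\leq g_k\leq c_2k^2\log k$ for absolute constants $c_1,c_2>0$.
\end{cor}

\begin{proof}
Put $n_k=2\lceil k^2(2+\log k)\rceil$, which exceeds $2N(k-2)+4k-4$ by Proposition \ref{prp_count}. Apply Theorem \ref{thm_main} to a single circuit carrying $L^{n_k-1}R$, a word of trace $n_k+1$, and let $S_k$ be the surface of the completion. By \eqref{eq_genus} we have $g_k\sim n_k/4\sim\frac12k^2\log k$, so
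\[
\log g_k-\log\log g_k=2\log k-\log4+o(1).
\]
By \eqref{eq_length}, $\sys(S_k)\geq2\cosh^{-1}(k/2)\geq2\log(k-1)$, which gives the first bound. For the second, Lemma \ref{lem_closed} with $\lambda=4\pi/k$ and $Y=k/\sqrt{\log k}$ gives
\[
\sys(\overline S_k)\geq\big(1-O(1/\log k)\big)(2\log k-\log\log k)=\log g_k-2\log\log g_k-O(1).\qedhere
\]
\end{proof}

We end with the control over the length spectrum obtained in \cite{PW}. Let $w_1,\dots,w_r$ be words with traces $k_i\geq k$, and let $m_1,\dots,m_r$ satisfy $\sum_i m_i\len w_i\leq n_k$. This includes the range $\sum_i m_i\len w_i\leq2N(k-2)+4k-4$ considered there. Let $H$ consist of $m_i$ circuits carrying $w_i$ for each $i$, and one more carrying $L^{t-1}R$, where $t\in\{n_k,n_k+1\}$ makes the number of vertices even. Theorem \ref{thm_main} and the Remark give a connected cusped surface of genus $O(k^2\log k)$ and systole at least $2\cosh^{-1}(k/2)$. For each $i$ it has at least $m_i$ closed geodesics of length $2\cosh^{-1}(k_i/2)$.

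\end{document}
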